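\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\pin}{\pi_{\mathrm{i}}}
\newcommand{\pout}{\pi_{\mathrm{o}}}
\newcommand{\Pref}{\mathit{Pref}}
\newcommand{\lag}{\mathit{lag}}
\newcommand{\bal}{\mathit{bal}}
\newcommand{\conf}{\mathit{conf}}
\newcommand{\In}{\textsf{In}}
\newcommand{\Out}{\textsf{Out}}
\newcommand{\rel}[1]{\mathsf{#1}}

\title{A Short Decidability Proof for Resynchronized\\ Uniformization of Automatic Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sequential transducer uniformizes a relation if it computes one related output for each word in the domain. In the resynchronized uniformization problem, the transducer must also interleave input and output as prescribed by a regular target language. Winter (ICALP 2018) proved that this problem is decidable if the relation is automatic and the target language has finite shiftlag.

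We give a short proof of this theorem. Once the lag is large, a transducer has only boundedly many output blocks left to write. Whether it can choose them correctly is a first-order property over automatic relations, and the size of an automaton for this property bounds the amount of output needed. This argument replaces the state transformation trees, the profile monoids and the use of Ramsey's theorem in the original proof.
\end{abstract}

\section{Introduction}

To uniformize a binary relation is to choose one image for every element of its domain. If the relation specifies the admissible pairs of inputs and outputs, then a machine that computes such a choice implements the specification. Here the specifications are automatic relations on finite words, which are recognized by finite automata reading both words in lockstep \cite{FS93}. The implementations are sequential transducers, which read their input deterministically and write output along the way.

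Whether an implementation exists depends on when it is allowed to write. If every input letter must be answered by one output letter, we have the finite-word version of Church's synthesis problem, solved by B\"uchi and Landweber \cite{BL69}. Without any restriction on timing, decidability is due to Carayol and L\"oding \cite{CL14}. Winter \cite{Win18} made the timing part of the instance, in the form of a regular target language of allowed interleavings. She proved decidability for targets of finite shiftlag, a notion introduced by Figueira and Libkin \cite{FL14}. For arbitrary regular targets the problem is undecidable \cite{LW23}.

Winter's proof, the only one we know of, has two parts. The first computes a bound on the output that a transducer needs after its lag has become large. The second uses this bound to reduce the problem to a finite safety game from \cite{FJLW16}. Almost all of the work lies in the first part. It describes pending input and output by three kinds of state transformation trees, forms monoids of profiles from them, and applies Ramsey's theorem. It then rebuilds a given transducer in three stages.

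We keep this plan and replace the first part. After the lag has become large, the transducer and its environment play a game in which the transducer writes a bounded number of times. The statement ``this game can be won with at most $\ell$ output letters in total'' is then a first-order formula over automatic relations, with $\ell$ as a free variable. A finite automaton therefore recognizes it, and cutting a loop out of one accepting run bounds the least suitable $\ell$. The argument does not depend on whether the input or the output is ahead.

We use two results without proof: the translation of finite-shiftlag languages into synchronous automata, which only converts the format of the instance, and the closure of automatic relations under first-order definitions. Several auxiliary steps adapt known arguments, and we prove them in full. Lemma~\ref{lem:finite} is the safety game of \cite{FJLW16}, Lemma~\ref{lem:shape} is a variant of a lemma of \cite{FL14}, and Lemma~\ref{lem:regular} follows the second part of \cite{Win18}. Expressing a game with boundedly many rounds by alternating quantifiers is folklore, and the loop cutting in Lemma~\ref{lem:bound} is the usual growth argument for automatic functions \cite{KN95,BG04}. Our contribution is to obtain Winter's bound from these last two ideas.

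Sec.~\ref{sec:sync} fixes notation and states the two cited results. Sec.~\ref{sec:unif} defines the problem and relates it to a game. Sec.~\ref{sec:main} proves the theorem.

\section{Synchronizations and automatic relations}\label{sec:sync}

\paragraph{Words and synchronizations.}
We write $w[i]$ for the $i$th letter of a word $w$, $w[i,j]$ for the factor $w[i]\cdots w[j]$, and $\sqsubseteq$ for the prefix order. The prefixes of the words of a language $K$ form the set $\Pref(K)$.

Let $\Sigma$ and $\Gamma$ be disjoint non-empty alphabets of \emph{input} and \emph{output} letters. For $w\in(\Sigma\cup\Gamma)^*$, let $\pin(w)$ and $\pout(w)$ be its projections to $\Sigma$ and $\Gamma$. The word $w$ is a \emph{synchronization} of the pair $\sem{w}=(\pin(w),\pout(w))$, and a language $S$ defines the relation $\sem{S}=\{\sem{w}\mid w\in S\}$.

\begin{definition}[Lag, shift, shiftlag \cite{FL14}]
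The \emph{balance} of $w$ is $\bal(w)=|\pin(w)|-|\pout(w)|$, and $\lag(w)$ is the maximum of $|\bal(u)|$ over all $u\sqsubseteq w$. A \emph{shift} of $w$ is a position $i<|w|$ such that exactly one of $w[i]$ and $w[i+1]$ is an input letter. It is an \emph{output shift} if $w[i+1]\in\Gamma$. The \emph{shiftlag} of $w$ is the largest $m$ such that $w$ has $m$ consecutive shifts $i$, each with $|\bal(w[1,i])|>m$. A language has \emph{finite shiftlag} if the shiftlags of its words are bounded.
\end{definition}

\paragraph{Automata.}
The transition function of a DFA may be partial, unless we call the DFA complete. A DFA over $\Sigma\cup\Gamma$ is \emph{sequential}, or an \emph{sDFA}, if each state is of one of two kinds. An \emph{input state} has outgoing transitions, all on input letters. An \emph{output state} has exactly one outgoing transition, which is on an output letter.

The \emph{convolution} $x_1\otimes\dots\otimes x_r$ is the word over $r$-tuples of letters obtained by padding $x_1,\dots,x_r$ on the right with a symbol $\Box$ to the length of the longest, and reading them in parallel. A relation on words is \emph{automatic} if the convolutions of its tuples form a regular language. An automatic relation is always given by a DFA for that language.

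\begin{theorem}[\cite{FL14}]\label{thm:FL}
If $S$ is regular and has finite shiftlag, then $\sem{S}$ is automatic, and a DFA for its convolutions can be computed from an automaton for $S$.
\end{theorem}

\begin{theorem}[see \cite{KN95,BG04}]\label{thm:FO}
A relation defined by a first-order formula from automatic relations, with variables ranging over regular sets of words, is automatic. A DFA for it can be computed from the formula and automata for these relations and sets.
\end{theorem}

Theorem~\ref{thm:FO} is the closure of regular languages under product, complement and projection, applied along the formula.

\section{Uniformization problems and games}\label{sec:unif}

\begin{definition}[Resynchronized uniformization problem \cite{Win18}]
An instance consists of regular languages $S,T\subseteq(\Sigma\cup\Gamma)^*$, the \emph{source} and the \emph{target}. A \emph{$T$-controlled uniformizer} of $S$ is an sDFA whose language $U$ is contained in $T$ and such that $\sem{U}$ is a function that is contained in $\sem{S}$ and has the same domain as $\sem{S}$. The question is whether such an sDFA exists.
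\end{definition}

In \cite{Win18}, source and target are taken to carry endmarkers, so that sDFAs correspond to subsequential transducers. We allow $S$ and $T$ with or without endmarkers, so those instances are included.

For an instance $(S,T)$ we put
\[
R=\sem{S},\qquad D=\pin(S),\qquad L=\{w\in T\mid \sem{w}\in R\}.
\]
The domain $D$ of $R$ is effectively regular. The language $L$ of all correct synchronizations need not be regular.

\begin{definition}[The game $G(K)$]
Let $K\subseteq L$. Two players, \Out\ (she) and \In\ (he), extend a word called the \emph{history}, which is initially $\varepsilon$ unless another start is specified. In a round with history $w$, \Out\ chooses a \emph{move} $v\in\Gamma^*$, then \In\ chooses a letter $a\in\Sigma$, and the next history is $wva$. The move $v$ is \emph{$K$-safe at $w$} if
\[
\pin(w)\notin D\qquad\text{or}\qquad wv'\in K\ \text{ for some } v'\sqsubseteq v .
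\]
A play has infinitely many rounds, and \Out\ wins it if all her moves are $K$-safe.
\end{definition}

The prefix $v'$ accounts for the fact that an sDFA may accept in the middle of an output block. A \emph{strategy} of \Out\ maps histories to moves. We say that \Out\ \emph{wins} the game if she has a strategy that wins every play. The next two lemmas pass from uniformizers to strategies and back.

\begin{lemma}\label{lem:strategy}
If $S$ has a $T$-controlled uniformizer, then \Out\ has a winning strategy $\sigma$ in $G(L)$ whose moves have bounded length and which satisfies $w\sigma(w)\in\Pref(T)$ whenever $\sigma(w)\neq\varepsilon$.
\end{lemma}

\begin{proof}
Let the uniformizer have $h$ states and language $U$, and note that $U\subseteq L$. For $w\in\Pref(U)$, the words $v\in\Gamma^*$ with $wv\in\Pref(U)$ are prefixes of one another. They are shorter than $h$. Otherwise the run on $wv$ enters a cycle of output states, which it can never leave and which must therefore contain a final state, and then $\pin(w)$ has infinitely many images. Let $\sigma(w)$ be the longest such $v$, and let $\sigma(w)=\varepsilon$ for $w\notin\Pref(U)$.

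It remains to show that $\sigma$ wins. Let $w$ be a history reached under $\sigma$ with $\pin(w)=a_1\cdots a_m\in D$. Then $U$ contains a word $v_0a_1v_1\cdots a_mv_m$ with all $v_i\in\Gamma^*$. For $i<m$, the state reached at the end of $v_i$ is an input state, so $v_i=\sigma(v_0a_1\cdots v_{i-1}a_i)$. Hence $w=v_0a_1\cdots v_{m-1}a_m$ and $v_m\sqsubseteq\sigma(w)$. Since $wv_m\in L$, the move $\sigma(w)$ is $L$-safe.
\end{proof}

\begin{lemma}[cf.\ \cite{FJLW16}]\label{lem:finite}
Given a regular $K\subseteq L$, it is decidable whether \Out\ wins $G(K)$. If she does, a $T$-controlled uniformizer of $S$ can be constructed.
\end{lemma}

\begin{proof}
By a product construction we get a complete DFA, with initial state $s_0$ and transition function $\eta$, that accepts $K$ with a set $F_K$ of final states and $\pin^{-1}(D)$ with a set $F_D$. Call $v\in\Gamma^*$ \emph{safe at} a state $s$ if $s\notin F_D$ or $\eta^*(s,v')\in F_K$ for some $v'\sqsubseteq v$. Thus $v$ is $K$-safe at $w$ iff it is safe at $\eta^*(s_0,w)$.

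Call a set $P$ of states \emph{closed} if $s_0\in P$ and for each $s\in P$ there is a word $v_s$ that is safe at $s$ and satisfies $\eta^*(s,v_sa)\in P$ for all $a\in\Sigma$. For given $P$ and $s$, the suitable words $v_s$ form an effectively regular language. So we can decide whether a closed set exists, and if so compute one together with its words $v_s$. If \Out\ has a winning strategy, the states of the histories reached under it form a closed set. Conversely, given a closed set, she wins by playing $v_s$ whenever the history leads to $s$.

The latter strategy is implemented by an sDFA with the states $(s,v')$, where $s\in P$ and $v'\sqsubseteq v_s$. The initial state is $(s_0,\varepsilon)$, and the transitions are
\[
(s,v')\xrightarrow{\,b\,}(s,v'b)\ \text{ for } b\in\Gamma \text{ with } v'b\sqsubseteq v_s,
\qquad
(s,v_s)\xrightarrow{\,a\,}(\eta^*(s,v_sa),\varepsilon)\ \text{ for } a\in\Sigma .
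\]
For each $s\in P\cap F_D$, we make $(s,v')$ final for the shortest $v'\sqsubseteq v_s$ with $\eta^*(s,v')\in F_K$. No other state is final. This sDFA accepts exactly one word for each input in $D$, and every word it accepts lies in $K\subseteq L$. So it is a $T$-controlled uniformizer.
\end{proof}

Lemma~\ref{lem:finite} cannot be applied to $L$ itself, as the following example shows.

\begin{example}\label{ex}
Let $\Sigma=\{a,\#\}$, $\Gamma=\{b\}$, $S=(ab)^*\#$ and $T=a^*\#b^*$. Then $L=\{a^i\#b^i\mid i\geq 0\}$. \Out\ wins $G(L)$ with at most one non-empty move, by waiting for $\#$ and then writing $b^i$. But there is no $T$-controlled uniformizer, since it would have to accept the non-regular language $L$.
\end{example}

\section{Uniformization for targets of finite shiftlag}\label{sec:main}

We now prove Theorem~10 of \cite{Win18}.

\begin{theorem}\label{thm:main}
The resynchronized uniformization problem is decidable for regular source and target languages of finite shiftlag. If a uniformizer exists, one can be constructed.
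\end{theorem}

\begin{assumption}
In this section, $S$ and $T$ are regular and have finite shiftlag. The target $T$ is given by a complete DFA $\mathcal B=(Q,\Sigma\cup\Gamma,q_0,\delta,F)$ with $n$ states. By Theorem~\ref{thm:FL}, we have a complete DFA $\mathcal A$ for the convolutions of $R$.
\end{assumption}

For $k\in\mathbb N$, let
\[
Z_k=\{w_1w_2\mid \lag(w_1)\leq n \text{ and } |\pout(w_2)|\leq k\},
\qquad L_k=L\cap Z_k .
\]
In the first part of the proof we compute a $k$ such that \Out\ wins $G(L_k)$ whenever a uniformizer exists (Lemma~\ref{lem:key}). In the second part we show that $L_k$ is regular (Lemma~\ref{lem:regular}), so that Lemma~\ref{lem:finite} applies. We begin with the only property of finite shiftlag that we need for $T$.

\begin{lemma}[cf.\ \cite{FL14}]\label{lem:shape}
If $uv\in\Pref(T)$ and $\lag(u)\geq n$, then $v$ has at most $n$ output shifts.
\end{lemma}

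\begin{proof}
Let $uvt\in T$, and consider the run of $\mathcal B$ on this word. The prefixes of $u$ have at least $n+1$ different balances, so two prefixes with different balances lead to the same state. Hence $u=u_1u_2u_3$, where the run loops on $u_2$ and $\bal(u_2)\neq0$.

Suppose that $v$ has more than $n$ output shifts. Then the run is in the same state at two of them, say $i<j$. Hence $v=v_1v_2v_3$, where the run loops on $v_2=v[i+1,j]$. This factor begins with an output letter and ends with an input letter. For all $r$ and $m$ we have
\[
u_1\,u_2^{\,r}\,u_3\,v_1\,v_2^{\,m}\,v_3\,t\in T .
\]
The factor $v_2^m$ contains $m$ consecutive shifts. For fixed $m$ and large $r$, every prefix that ends in this factor has a balance of absolute value greater than $m$. So $T$ contains words of arbitrarily large shiftlag, a contradiction.
\end{proof}

\paragraph{Endgames.}
By Lemma~\ref{lem:shape}, a uniformizer whose lag has reached $n$ can start only $n$ further output blocks. This suggests studying strategies with few non-empty moves. By Example~\ref{ex}, we must also keep track of how much they write.

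\begin{definition}[Endgame]
Let $j,\ell\in\mathbb N$. A \emph{$(j,\ell)$-strategy from $w$} is a winning strategy of \Out\ in $G(L)$, started with history $w$, such that in every play
\begin{itemize}
\item at most $j$ of her moves are non-empty, and
\item every history, including $w$, contains at most $\ell$ output letters.
\end{itemize}
We call $w$ an \emph{endgame} if there is an $(n+1,\ell)$-strategy from $w$ for some $\ell$.
\end{definition}

The \emph{configuration} of a word $w$ is $\conf(w)=(\delta^*(q_0,w),\pin(w),\pout(w))$. We regard the elements of $Q\times\Sigma^*\times\Gamma^*$ as triples of words, the first of length one, and we write $\ell$ in unary as $1^\ell$.

\begin{lemma}\label{lem:formula}
For each $j$ one can compute an automatic relation $\rel{win}_j$ such that, for all $w$ and $\ell$, $\rel{win}_j(\conf(w),1^\ell)$ holds iff there is a $(j,\ell)$-strategy from $w$.
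\end{lemma}

\begin{proof}
We first describe these strategies by a recursion on $j$, and then write the recursion as a formula. Fix $\ell$. Throughout, safe means $L$-safe. For $j\geq1$, call a history $w$ \emph{$j$-ready} if there is a safe move $v$ at $w$ such that there is a $(j-1,\ell)$-strategy from $wva$ for every $a\in\Sigma$. No history is $0$-ready. We claim that there is a $(j,\ell)$-strategy from $w$ iff $|\pout(w)|\leq\ell$ and
\begin{equation}\tag{$*$}
\text{for all } u\in\Sigma^*,\ \text{ the empty move is safe at } wu \ \text{ or }\ wu' \text{ is $j$-ready for some } u'\sqsubseteq u .
\end{equation}

Suppose that there is such a strategy. Then $|\pout(w)|\leq\ell$ by definition. Given $u$, let \In\ play the letters of $u$. If \Out\ makes the empty move at $wu'$ for all $u'\sqsubseteq u$, then in particular this move is safe at $wu$. Otherwise, the history $wu'$ at which she makes her first non-empty move is $j$-ready.

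Conversely, suppose that $|\pout(w)|\leq\ell$ and $(*)$ hold. Let \Out\ make empty moves as long as the history is not $j$-ready. These moves are safe by $(*)$. At the first $j$-ready history, if there is one, she plays the move $v$ that witnesses readiness and continues with a $(j-1,\ell)$-strategy. This is a $(j,\ell)$-strategy from $w$, which proves the claim.

For $c=(q,x,y)\in Q\times\Sigma^*\times\Gamma^*$ and a word $u$, let $c\cdot u=(\delta^*(q,u),\,x\pin(u),\,y\pout(u))$, so that $\conf(w)\cdot u=\conf(wu)$. With $z$ ranging over $1^*$, define
\[
\begin{array}{ll@{\qquad}ll}
c\to_\Sigma c'\colon & c'=c\cdot u \text{ for some } u\in\Sigma^*, & \rel{dom}(c)\colon & x\in D,\\
c\to_\Gamma c'\colon & c'=c\cdot v \text{ for some } v\in\Gamma^*, & \rel{acc}(c)\colon & q\in F \text{ and } (x,y)\in R,\\
c\to_1 c'\colon & c'=c\cdot a \text{ for some } a\in\Sigma, & \rel{fits}(c,z)\colon & |y|\leq|z| .
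\end{array}
\]
All six relations are effectively automatic. For instance, an automaton for $(q,x,y)\to_\Sigma(q',x',y')$ checks that $y=y'$ and $x\sqsubseteq x'$, and that $\mathcal B$ leads from $q$ to $q'$ on the part of $x'$ beyond $x$. Now let $\rel{ready}_0$ be false and put
\begin{align*}
\rel{safe}(c,c') &:= c\to_\Gamma c'\ \wedge\ \bigl(\rel{dom}(c)\Rightarrow\exists d\,(c\to_\Gamma d\to_\Gamma c'\wedge\rel{acc}(d))\bigr),\\
\rel{win}_j(c,z) &:= \rel{fits}(c,z)\ \wedge\ \forall c'\,\Bigl(c\to_\Sigma c'\Rightarrow\bigl(\rel{safe}(c',c')\vee\exists d\,(c\to_\Sigma d\to_\Sigma c'\wedge\rel{ready}_j(d,z))\bigr)\Bigr),\\
\rel{ready}_{j+1}(c,z) &:= \exists c'\,\bigl(\rel{safe}(c,c')\ \wedge\ \forall d\,(c'\to_1 d\Rightarrow\rel{win}_j(d,z))\bigr).
\end{align*}
For $X\in\{\Sigma,\Gamma\}$ and $u\in X^*$, the triples $d$ with $\conf(w)\to_X d\to_X\conf(wu)$ are exactly the $\conf(wu')$ with $u'\sqsubseteq u$. Hence $\rel{safe}(\conf(w),\conf(wv))$ says that the move $v$ is safe at $w$. The formulas $\rel{ready}_j$ and $\rel{win}_j$ then transcribe the definition of readiness and the claim, so they have the intended meaning by induction on $j$. By Theorem~\ref{thm:FO}, they define effectively automatic relations.
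\end{proof}

Let $N$ be the number of states of a DFA for $\rel{win}_{n+1}$. For the rest of the section we fix the computable bound
\[
k=n+N .
\]

\begin{lemma}\label{lem:bound}
If $w$ is an endgame and $\lag(w)\leq n$, then there is an $(n+1,|\pout(w)|+k)$-strategy from $w$.
\end{lemma}

\begin{proof}
Let $\conf(w)=(q,x,y)$, and let $\ell$ be minimal such that the DFA for $\rel{win}_{n+1}$ accepts $q\otimes x\otimes y\otimes1^\ell$. The words $q$, $x$ and $y$ have length at most $|y|+n$. If $\ell\geq|y|+n+N$, then the last $N$ letters of the convolution all equal $(\Box,\Box,\Box,1)$. The DFA repeats a state while reading them, and removing the loop gives a smaller $\ell$, a contradiction. Hence $\ell<|y|+k$, and an $(n+1,\ell)$-strategy is also an $(n+1,|y|+k)$-strategy.
\end{proof}

\begin{lemma}\label{lem:key}
If $S$ has a $T$-controlled uniformizer, then \Out\ wins $G(L_k)$.
\end{lemma}

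\begin{proof}
Take $\sigma$ from Lemma~\ref{lem:strategy}, with moves of length at most $h$. We first observe that a history $w$ reached under $\sigma$ is an endgame if $\lag(w\sigma(w))\geq n$. Indeed, in a play from $w$ under $\sigma$, each non-empty move after the first round creates an output shift beyond $w\sigma(w)$ and leads to a word in $\Pref(T)$. By Lemma~\ref{lem:shape}, there are at most $n$ such moves. Hence $\sigma$ is an $(n+1,\,|\pout(w)|+(n+1)h)$-strategy from $w$.

Now let \Out\ follow $\sigma$ until the history is an endgame for the first time, which may never happen. By the observation, every history $w$ before that point has $\lag(w\sigma(w))<n$, so the next history has lag at most $n$. Thus all histories up to and including the first endgame $w_1$ have lag at most $n$. At $w_1$, \Out\ switches to the strategy given by Lemma~\ref{lem:bound}, and writes at most $k$ more letters.

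All her moves are $L$-safe. Whether or not she switches, every prefix of every history lies in $Z_k$. So her moves are also $L_k$-safe.
\end{proof}

\paragraph{Reduction to a finite game.}
It remains to recognize $L_k$ by a finite automaton.

\begin{lemma}[cf.\ \cite{Win18}]\label{lem:regular}
The language $L_k$ is effectively regular.
\end{lemma}

\begin{proof}
Since $T$ is regular, it suffices to recognize the words $w\in Z_k$ with $\sem{w}\in R$. For a word $w_1$, write $\sem{w_1}=(x_0x_1,y_0y_1)$, where $|x_0|=|y_0|$ and $x_1$ or $y_1$ is empty. The \emph{summary} of $w_1$ is $(p,x_1,y_1)$, where $p$ is the state of $\mathcal A$ after reading $x_0\otimes y_0$. It can be updated letter by letter: append the new letter to $x_1$ or $y_1$, and if both are now non-empty, remove their first letters and feed this pair to $\mathcal A$. Words of lag at most $n$ have only finitely many summaries.

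A nondeterministic automaton reads a prefix $w_1$ of lag at most $n$ and stores its summary. It guesses where $w_1$ ends, together with a word $y_2\in\Gamma^*$ of length at most $k$. On the remainder $w_2$, it checks that $\pout(w_2)=y_2$ and that $\mathcal A$ accepts $(x_1\pin(w_2))\otimes(y_1y_2)$ from $p$. The words $x_1$ and $y_1y_2$ are known before $w_2$ is read and have bounded length, so both checks need only finite memory.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute $k$ using Lemma~\ref{lem:formula}, and an automaton for $L_k$ using Lemma~\ref{lem:regular}. By Lemma~\ref{lem:finite}, we can decide whether \Out\ wins $G(L_k)$, and construct a $T$-controlled uniformizer of $S$ if she does. If she does not, there is none by Lemma~\ref{lem:key}.
\end{proof}

\section{Conclusion}

We have reproved Winter's theorem by defining the endgame in first-order logic and reading the required bound off the resulting automaton. The finite information about pending input and output, which \cite{Win18} describes explicitly by profiles, is here produced by the standard translation of formulas into automata. This simplifies the proof but does not improve the complexity. The quantifier alternation of $\rel{win}_{n+1}$ grows with $n$, so the bound we obtain is non-elementary, as is the one in \cite{Win18}. We leave open whether an elementary procedure exists.

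\begin{thebibliography}{9}

\bibitem{BG04}
A.~Blumensath and E.~Gr\"adel.
Finite presentations of infinite structures: Automata and interpretations.
\emph{Theory of Computing Systems}, 37(6):641--674, 2004.

\bibitem{BL69}
J.~R. B\"uchi and L.~H. Landweber.
Solving sequential conditions by finite-state strategies.
\emph{Transactions of the American Mathematical Society}, 138:295--311, 1969.

\bibitem{CL14}
A.~Carayol and C.~L\"oding.
Uniformization in automata theory.
In \emph{Proceedings of the 14th Congress of Logic, Methodology and Philosophy of Science}. College Publications, 2014.

\bibitem{FL14}
D.~Figueira and L.~Libkin.
Synchronizing relations on words.
In \emph{STACS 2014}, LIPIcs 25, pages 518--529, 2014.

\bibitem{FJLW16}
E.~Filiot, I.~Jecker, C.~L\"oding, and S.~Winter.
On equivalence and uniformisation problems for finite transducers.
In \emph{ICALP 2016}, LIPIcs 55, 2016. arXiv:1602.08565.

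\bibitem{FS93}
C.~Frougny and J.~Sakarovitch.
Synchronized rational relations of finite and infinite words.
\emph{Theoretical Computer Science}, 108(1):45--82, 1993.

\bibitem{KN95}
B.~Khoussainov and A.~Nerode.
Automatic presentations of structures.
In \emph{Logic and Computational Complexity}, LNCS 960, pages 367--392. Springer, 1995.

\bibitem{LW23}
C.~L\"oding and S.~Winter.
Resynchronized uniformization and definability problems for rational relations.
\emph{Discrete Mathematics and Theoretical Computer Science}, 25(2), article 9, 2023.

\bibitem{Win18}
S.~Winter.
Uniformization problems for synchronizations of automatic relations on words.
In \emph{ICALP 2018}, LIPIcs 107, pages 142:1--142:13, 2018. Full version: arXiv:1805.02444.

\end{thebibliography}

\end{document}
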